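\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{eg}[equation]{Example}
\newtheorem{rmk}[equation]{Remark}

\DeclareMathOperator{\alt}{alt}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\var}{var}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}

\title{Flag amplituhedra, total positivity, and the ball problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A linear map $Z:\R^n\to\R^d$ with positive maximal minors sends each totally nonnegative flag $V_1\subset\cdots\subset V_k$ in $\R^n$ to a flag in $\R^d$. The set of all flags so obtained is a {\itshape flag amplituhedron}. Barkley, Karp, and Xie (2026) asked whether flag amplituhedra are homeomorphic to closed balls. For all $n$, $d$, $k$, and $Z$, including the case of complete flags, we show that the image of the totally positive flags is diffeomorphic to a Euclidean space, and that the flag amplituhedron is contractible. We show that it is a closed ball whenever $Z$ lies outside a fixed hypersurface. These results hold for every $Z$ satisfying Lam's condition for Grassmann polytopes. We also show that a flag amplituhedron with consecutive ranks $j,j+1,\dots,k$ is homotopy equivalent to the ordinary amplituhedron of rank $j$.
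\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec_intro}

\noindent Let $\Gr_{k,n}$ be the {\itshape Grassmannian} of $k$-dimensional subspaces of $\R^n$, and let $[n]:=\{1,\dots,n\}$. Writing a basis of $V\in\Gr_{k,n}$ as the rows of a matrix, we obtain a maximal minor $\Delta_I(V)$ for each $k$-subset $I\subseteq[n]$. We call $V$ {\itshape totally positive} if some basis makes all these minors positive, and {\itshape totally nonnegative} if some basis makes them all nonnegative. Such subspaces form the sets $\Gr^{>0}_{k,n}$ and $\Gr^{\ge0}_{k,n}$.

Throughout, $Z:\R^n\to\R^d$ is a surjective linear map, viewed as a $d\times n$ matrix with columns $Z_1,\dots,Z_n$. Whether $Z$ induces a map on $\Gr^{\ge0}_{k,n}$ is decided by sign variation. For $v\in\R^n$, write $\var(v)$ for the number of sign changes in the sequence of nonzero components of $v$.

\begin{thm}[Theorem 4.2 of \cite{karp}]\label{karp_criterion}
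The map $Z$ is injective on every $V\in\Gr^{\ge0}_{k,n}$ iff $\var(v)\ge k$ for all nonzero $v\in\ker(Z)$.
\end{thm}

We call $Z$ {\itshape positive} if its $d\times d$ minors are all positive, and {\itshape $k$-tame} if its row span contains an element of $\Gr^{>0}_{k,n}$. Positive maps are $k$-tame for all $k\le d$, and $k$-tame maps satisfy the conditions of Theorem~\ref{karp_criterion}. The image $Z(\Gr^{\ge0}_{k,n})\subseteq\Gr_{k,d}$ is the {\itshape amplituhedron} of Arkani-Hamed and Trnka \cite{arkani-hamed_trnka} when $Z$ is positive, and a {\itshape Grassmann polytope} in the sense of Lam \cite{lam_survey} when $Z$ is $k$-tame. It is customary to write $m:=d-k$.

A basic question about these spaces is whether they are balls, as they are when $k=1$. For amplituhedra, this was shown by Karp and Williams \cite{karp_williams} when $m=1$, by Galashin, Karp, and Lam \cite{gkl} when $n=d$, and by Blagojevi\'c, Galashin, Pali\'c, and Ziegler \cite{bgpz} when $n=d+1$ and $m$ is even. It also holds for certain special $Z$ \cite{gkl,bloch_karp_flows}. In the physical case $m=4$, Even-Zohar, Lakrec, and Tessler \cite{elt} proved that the interior is an open ball, and Lam \cite{lam_ball} recently proved that the amplituhedron is a closed ball. (See \cite{lam_ball} for recent work of Hernandez Juan on $m=2$.) Each of these results restricts $k$, $m$, $n-d$, or $Z$.

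Barkley, Karp, and Xie \cite{bkx} extended the construction from Grassmannians to flag varieties. We recall their definition in the case which concerns us. For $S\subseteq[n-1]$, let $\Fl_{S;n}$ be the manifold of {\itshape flags} $V=(V_s)_{s\in S}$, where $V_s\in\Gr_{s,n}$ and $V_s\subset V_{s'}$ for $s<s'$. A {\itshape complete} flag (i.e.\ $S=[n-1]$) is {\itshape totally positive} if each of its subspaces is, and an arbitrary flag is {\itshape totally positive} if it is part of a totally positive complete flag. The totally positive flags form an open set $\Fl^{>0}_{S;n}$, whose closure is denoted by $\Fl^{\ge0}_{S;n}$. (This agrees with Lusztig's definition \cite{lusztig}; see \cite{bloch_karp_notions}.) For $S\subseteq[k]$, $k<d$, and $k$-tame $Z$, we apply $Z$ to each subspace of a flag, and set
$$
\A^{>0}_S(Z):=Z(\Fl^{>0}_{S;n}),\qquad \A_S(Z):=Z(\Fl^{\ge0}_{S;n}).
$$
The first set is open in $\Fl_{S;d}$, and the second is its closure. When $Z$ is positive, $\A_S(Z)$ is the {\itshape flag amplituhedron} of \cite{bkx} for the group $\mathrm{SL}_n$ and the parabolic subgroup stabilizing $\ker(Z)$. The case $S=\{k\}$ is the usual amplituhedron.

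Problem 5.3 of \cite{bkx} asks whether every flag amplituhedron is homeomorphic to a closed ball. When $n=d$, the space $\A_S(Z)$ is a copy of $\Fl^{\ge0}_{S;n}$, which is a ball by \cite{gkl_flags}. We know of no result in the literature on the topology of $\A_S(Z)$ when $n>d$ and $|S|\ge2$. Here we determine it for $S=[k]$, with no restriction on $k$, $m$, or $n-d$.

After some preliminaries in Section~\ref{sec_flags}, we study the open sets $\A^{>0}_S(Z)$ in Section~\ref{sec_open}, and pass to their closures in Section~\ref{sec_closed}.

\medskip
\noindent Our main result is the following. We say that a statement holds for {\itshape generic} $Z$ if it holds outside the zero set of a nonzero polynomial in the entries of $Z$, depending only on $n$, $d$, and the ranks involved.

\begin{thm}\label{intro_main}
Let $1\le k<d\le n$ and $N:=\dim(\Fl_{[k];d})=kd-\binom{k+1}{2}$. Suppose that $Z$ is positive, or more generally $k$-tame. \\
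(i) $\A^{>0}_{[k]}(Z)$ is diffeomorphic to $\R^N$. \\
(ii) $\A_{[k]}(Z)$ is contractible. \\
(iii) For generic $Z$, $\A_{[k]}(Z)$ is homeomorphic to a closed $N$-ball, whose interior is $\A^{>0}_{[k]}(Z)$.
\end{thm}

\noindent(See Corollary~\ref{open_cell} and Theorem~\ref{closed_ball}.) Taking $k:=d-1$ gives the case of complete flags in $\R^d$. For positive $Z$, part (i) has the following explicit form.

\begin{thm}\label{intro_triangular}
Let $Z$ be positive. For each $Y\in\A^{>0}_{[k]}(Z)$ there are unique vectors
$$
y_s=Z_{n-d+s}+\sum_{j>n-d+s}t_{s,j}Z_j\qquad(1\le s\le k)
$$
such that $Y_s=\spn(y_1,\dots,y_s)$ for all $s$. List the numbers $t_{s,j}$ as $t_1,\dots,t_N$, in lexicographic order of $(s,j)$. In these coordinates, $\A^{>0}_{[k]}(Z)$ is cut out by a triangular system of inequalities
$$
t_1>\varphi_1,\qquad t_2>\varphi_2(t_1),\qquad\dots,\qquad t_N>\varphi_N(t_1,\dots,t_{N-1}).
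$$
Here each $\varphi_r$ is an upper semicontinuous function with values in $[-\infty,\infty)$, defined where the preceding inequalities hold.
\end{thm}

\noindent(See the end of Section~\ref{sec_open}.)

\begin{eg}\label{polygon_example}
Let $d=3$ and $k=2$, with $Z$ positive. Then $Z_1,\dots,Z_n$ are the vertices of a convex polygon in the projective plane, and a flag is a point together with a line through it. The set $\A^{>0}_{[2]}(Z)$ consists of the flags whose point lies inside the polygon, and whose line misses the closed edge from $Z_1$ to $Z_n$. (See Example~\ref{polygon_verification}.) For each point the allowed lines form an open interval, so this set is a $3$-dimensional cell.
\end{eg}

The main difficulty in studying images of totally positive spaces is that little is known about the fibers of $Z$. The usual ways around it are to find a tiling of the image, a description by inequalities, or a contracting flow. We use none of these. Instead we fix $Y_1,\dots,Y_{k-1}$, and observe that the possible $Y_k$ form a union of convex sets, one for each lift of $Y_1,\dots,Y_{k-1}$ to $\R^n$. A union of convex sets can have any topology. However, all of these sets are monotone with respect to one and the same ordered basis (in the sense of Definition~\ref{defn_increasing}). This property passes to unions, and it forces the union to be a cell.

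The argument applies whenever we add a subspace of the next dimension to the top of a flag. Write $[j,k]:=\{j,j+1,\dots,k\}$.

\begin{thm}\label{intro_reduction}
Let $1\le j\le k<d\le n$, and let $Z$ be $k$-tame. \\
(i) The forgetful map $\A_{[j,k]}(Z)\to\A_{\{j\}}(Z)$ is a homotopy equivalence. \\
(ii) For generic $Z$, if $\A_{\{j\}}(Z)$ is a closed ball, then so is $\A_{[j,k]}(Z)$.
\end{thm}

\noindent(See Theorem~\ref{reduction}.) Combining this with Lam's theorem for $m=4$ (Theorem 1.1 of \cite{lam_ball}) gives a second family of examples.

\begin{cor}
Let $d\ge5$ and $d-4\le k<d$. The flag amplituhedron $\A_{[d-4,k]}(Z)$ is contractible for every positive $Z$, and is a closed ball for generic positive $Z$.
\end{cor}

To pass from open sets to their closures, we prove the following statement, which holds for every set of ranks. In particular, it applies to ordinary amplituhedra for all $m$.

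\begin{thm}\label{intro_manifold}
Let $\emptyset\neq S\subseteq[k]$, where $k<d\le n$. For generic $k$-tame $Z$, the space $\A_S(Z)$ is a topological manifold with boundary, whose interior is $\A^{>0}_S(Z)$.
\end{thm}

\noindent(See Theorem~\ref{generic_manifold}.)

\begin{rmk}
We do not settle Problem 5.3 of \cite{bkx} in full. We do not know whether genericity can be removed from Theorem~\ref{intro_main}(iii). For the remaining $Z$, we show only that $\A_{[k]}(Z)$ is contractible and is the intersection of a nested sequence of closed balls. Also, we do not treat other groups or other parabolic subgroups, and we do not decide when the ordinary amplituhedron is a ball.
\end{rmk}

\begin{rmk}
Some of our tools are borrowed. Extending a totally positive matrix by choosing the new entries one at a time, each sufficiently large (Lemma~\ref{extension}), is a classical device. The nested family and its height function in Section~\ref{sec_closed} are taken from Lam \cite{lam_ball}, who builds on \cite{gkl}. He also uses the BCFW tiling \cite{elt}, which is special to $m=4$; we replace it with a triangulation of the height function, at the cost of genericity. Semialgebraic PL topology was used to recognize balls by Basu, Gabrielov, and Vorobjov \cite{bgv}.
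\end{rmk}

\section{Totally positive flags}\label{sec_flags}

\noindent In this section we collect the facts we need about extending totally positive flags, and about tame maps. An ordered basis of $V\in\Gr^{\ge0}_{k,n}$ is {\itshape positive} if the minors it gives are all nonnegative. We regard the zero subspace as totally positive, with $\Delta_\emptyset:=1$.

Let $1\le k\le n$ and $U\in\Gr^{>0}_{k-1,n}$, and write a positive basis of $U$ as the rows of a matrix. For $v\in\R^n$ and a $k$-subset $I\subseteq[n]$, let $\Delta_I(U,v)$ be the minor in columns $I$ obtained by appending $v$ as the last row. We define
$$
C(U):=\{v\in\R^n:\Delta_I(U,v)>0\text{ for all $k$-subsets }I\subseteq[n]\}.
$$
This is an open convex cone, which does not depend on the choice of positive basis. The elements of $\Gr^{>0}_{k,n}$ containing $U$ are precisely the subspaces $U+\R v$ for $v\in C(U)$. For example, if $U$ is spanned by a vector $u$ with positive components, then $v\in C(U)$ iff $v_1/u_1<\cdots<v_n/u_n$.

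\begin{lem}\label{extension}
Let $U\in\Gr^{>0}_{k-1,n}$. \\
(i) $C(U)$ is nonempty. \\
(ii) Given $v\in C(U)$, $j\in[n]$, and $t\ge0$, there exists $v'\in C(U)$ with $v'_j=v_j+t$ and $v'_i=v_i$ for all $i<j$.
\end{lem}

\begin{proof}
Say that $v$ is {\itshape good up to $i$} if $\Delta_I(U,v)>0$ for all $k$-subsets $I\subseteq[i]$. This depends only on $v_1,\dots,v_i$. If $\max(I)=i$, then expanding along the last row gives
$$
\Delta_I(U,v)=\Delta_{I\setminus\{i\}}(U)\,v_i+(\text{a linear function of }v_1,\dots,v_{i-1}),
$$
and the coefficient of $v_i$ is positive. Hence a vector which is good up to $i$ remains so when we increase $v_i$. Likewise, a vector which is good up to $i-1$ becomes good up to $i$ once $v_i$ is large enough. For (i), we choose $v_1,\dots,v_n$ in turn. For (ii), we increase $v_j$ by $t$, and then choose the later components in turn.
\end{proof}

\begin{cor}\label{flag_extension}
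(i) Every totally positive subspace is part of a totally positive complete flag. \\
(ii) Let $1\le k<n$, and suppose that $\max(S)=k-1$ (where $\max(\emptyset):=0$ and $V_0:=0$). If $V\in\Fl^{>0}_{S;n}$ and $V_k\in\Gr^{>0}_{k,n}$ contains $V_{k-1}$, then adding $V_k$ to $V$ gives an element of $\Fl^{>0}_{S\cup\{k\};n}$.
\end{cor}

\begin{proof}
By Lemma~\ref{extension}(i), we can extend any totally positive subspace upward, one dimension at a time. Let $\alt:\R^n\to\R^n$ negate the even-indexed components. The involution $V\mapsto\alt(V^\perp)$ reverses inclusions and preserves total positivity (Lemma 1.11(ii) of \cite{karp}), so we can also extend downward. This proves (i). For (ii), take the subspaces of dimension at most $k-1$ from a totally positive complete flag extending $V$, add $V_k$, and extend upward.
\end{proof}

In particular $\Fl^{>0}_{\{k\};n}=\Gr^{>0}_{k,n}$, whose closure is $\Gr^{\ge0}_{k,n}$ (Theorem 1.4 of \cite{karp} and the remark following it). Also, a flag in $\Fl_{[k];n}$ is totally positive iff each of its subspaces is.

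\begin{lem}\label{tame_facts}
Let $k<d\le n$. \\
(i) The $k$-tame maps form an open semialgebraic set of $d\times n$ matrices, which contains the positive maps. \\
(ii) If $Z$ is $k$-tame and $s\le k$, then there is a linear map $M_s:\R^d\to\R^s$ such that
$$
\det(M_sZv^{(1)},\dots,M_sZv^{(s)})>0
$$
for every positive basis $v^{(1)},\dots,v^{(s)}$ of every element of $\Gr^{\ge0}_{s,n}$. \\
(iii) If $Z$ is $k$-tame and $S\subseteq[k]$, then $\A^{>0}_S(Z)$ is open in $\Fl_{S;d}$, and its closure is $\A_S(Z)$.
\end{lem}

\begin{proof}
A surjective map $Z$ is $k$-tame iff $MZ$ has positive maximal minors for some $k\times d$ matrix $M$. This condition is open and semialgebraic. By Corollary~\ref{flag_extension}(i), a totally positive subspace contains totally positive subspaces of all smaller dimensions. This proves (i), and also gives $M_s$ such that $M_sZ$ has positive maximal minors. Then (ii) follows from the Cauchy--Binet identity.

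By (ii), $Z$ defines a continuous map on the compact set $\Fl^{\ge0}_{S;n}$, so $\A_S(Z)$ is the closure of $\A^{>0}_S(Z)$. For openness, let $R$ be a right inverse of $Z$, and let $V\in\Fl^{>0}_{S;n}$ be spanned by initial segments of the vectors $v^{(1)},v^{(2)},\dots$. Any flag close to $Z(V)$ is spanned by initial segments of vectors $y^{(i)}$ close to $Zv^{(i)}$. It is the image of the flag given by the vectors $v^{(i)}+R(y^{(i)}-Zv^{(i)})$, which is close to $V$ and hence totally positive.
\end{proof}

\section{Adding one subspace to a flag}\label{sec_open}

\noindent The goal of this section is to show that the map $\A^{>0}_{S\cup\{k\}}(Z)\to\A^{>0}_S(Z)$, where $\max(S)=k-1$, is a bundle with Euclidean fibers. By the following theorem of Meigniez, it will be enough to examine each fiber separately.

\begin{thm}[Corollary 31 of \cite{meigniez}]\label{meigniez}
A surjective submersion of smooth manifolds whose fibers are all diffeomorphic to $\R^q$ is a locally trivial smooth fiber bundle.
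\end{thm}

Such a bundle is a homotopy equivalence, and it is trivial if the base is contractible. The fibers we encounter come from sets with the following property.

\begin{defn}\label{defn_increasing}
Let $Q$ be a real vector space with an ordered basis $b_1,\dots,b_p$. We call $\Gamma\subseteq Q$ {\itshape increasing} if
$$
\gamma+tb_i\in\Gamma+\spn(b_1,\dots,b_{i-1})\qquad\text{for all }\gamma\in\Gamma,\ i\in[p],\ t\ge0.
$$
\end{defn}

That is, we may increase any coordinate of a point of $\Gamma$, provided that we are allowed to readjust the earlier coordinates. Note that for a fixed basis, every union of increasing sets is increasing. By a {\itshape cone} we mean a set closed under multiplication by positive scalars; it need not be convex.

\begin{lem}\label{increasing_cone}
Let $\Gamma\subseteq Q$ be a nonempty open increasing cone with $0\notin\Gamma$. Then the space of rays $\Gamma/\R_{>0}$ is diffeomorphic to $\R^{p-1}$.
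\end{lem}

\begin{proof}
Give $Q$ the inner product in which $b_1,\dots,b_p$ is orthonormal. For $0\le j\le p$, let $\Gamma_j$ be the orthogonal projection of $\Gamma$ to $\spn(b_{j+1},\dots,b_p)$. It is an open cone in this subspace. Since $\Gamma$ is increasing,
\begin{align}\label{upward}
\Gamma_{j-1}+tb_j\subseteq\Gamma_{j-1}\qquad\text{for all }j\in[p],\ t\ge0.
\end{align}
Let $i$ be minimal such that $0\in\Gamma_i$. We have $1\le i\le p$, because $\Gamma_0=\Gamma$ and $\Gamma_p=\{0\}$. For $j<i$, let $\Sigma_j$ be the set of unit vectors in $\Gamma_j$, which we identify with $\Gamma_j/\R_{>0}$.

We first consider $\Sigma_{i-1}$. Since $0\in\Gamma_i\setminus\Gamma_{i-1}$, the cone $\Gamma_{i-1}$ contains $b_i$ or $-b_i$. It does not contain $-b_i$, for otherwise it would contain $0$ by \eqref{upward}. Therefore $\Sigma_{i-1}$ is an open subset of a $(p-i)$-sphere, which contains $b_i$ and omits $-b_i$. By \eqref{upward}, it contains the shortest great circle arc from any of its points to $b_i$. Stereographic projection from $-b_i$ thus identifies $\Sigma_{i-1}$ with a star-shaped open subset of $\R^{p-i}$. It is a standard fact that such a set is diffeomorphic to $\R^{p-i}$.

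Now let $1\le j<i$. Each ray in $\Gamma_{j-1}$ projects to a ray in $\Gamma_j$, so $\Sigma_{j-1}$ is diffeomorphic to the open set
$$
\{(q,t)\in\Sigma_j\times\R:q+tb_j\in\Gamma_{j-1}\}.
$$
Its fiber over each $q\in\Sigma_j$ is nonempty, and is an open interval by \eqref{upward}. By Theorem~\ref{meigniez}, if $\Sigma_j$ is diffeomorphic to $\R^{p-j-1}$, then $\Sigma_{j-1}$ is diffeomorphic to $\R^{p-j}$. Descending from $j=i-1$ to $j=1$, we find that $\Sigma_0$ is diffeomorphic to $\R^{p-1}$.
\end{proof}

We now describe the fibers. Suppose that $\max(S)=k-1$ and $1\le k<d$, that $Z$ is $k$-tame, and that $Y\in\A^{>0}_S(Z)$. Set
$$
Q:=\R^d/Y_{k-1},\qquad p:=\dim(Q)=d-k+1,
$$
and let $\overline Z:\R^n\to Q$ be the surjection induced by $Z$. The subspaces $Y_k\in\Gr_{k,d}$ containing $Y_{k-1}$ correspond to the points of the projective space $\mathbb{P}(Q)$.

Let $\overline Z_j\in Q$ be the image of $Z_j$. Read the vectors $\overline Z_n,\overline Z_{n-1},\dots,\overline Z_1$ in this order, and keep each one which is not in the span of those read before it. This gives an ordered basis $b_1,\dots,b_p$ of $Q$, where $b_i=\overline Z_{j_i}$ and
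\begin{align}\label{greedy}
\spn(\overline Z_j:j>j_i)=\spn(b_1,\dots,b_{i-1})\qquad\text{for all }i\in[p].
\end{align}
The essential point is that this basis depends only on $Z$ and $Y_{k-1}$, and not on a lift of $Y$ to $\R^n$. Finally, we define
$$
\Gamma(Y):=\bigcup_{V\in\Fl^{>0}_{S;n},\ Z(V)=Y}\overline Z(C(V_{k-1}))\subseteq Q.
$$

\begin{lem}\label{fiber}
In the setting above: \\
(i) $\Gamma(Y)$ is a nonempty open cone, which is increasing with respect to $b_1,\dots,b_p$; \\
(ii) some linear function on $Q$ is positive on $\Gamma(Y)$; and \\
(iii) the fiber of $\A^{>0}_{S\cup\{k\}}(Z)\to\A^{>0}_S(Z)$ over $Y$ is the image of $\Gamma(Y)$ in $\mathbb{P}(Q)$.
\end{lem}

\begin{proof}
(i) Let $V$ be a totally positive lift of $Y$, and $U:=V_{k-1}$. Since $\overline Z$ is surjective, $\overline Z(C(U))$ is an open cone, and it is nonempty by Lemma~\ref{extension}(i). Let $v\in C(U)$, $i\in[p]$, and $t\ge0$. Take $v'\in C(U)$ as in Lemma~\ref{extension}(ii), with $j:=j_i$. By \eqref{greedy}, we have
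$$
\overline Zv'\in\overline Zv+tb_i+\spn(b_1,\dots,b_{i-1}).
$$
Hence $\overline Z(C(U))$ is increasing. Taking the union over $V$ gives (i).

(ii) Take $M_{k-1}$ and $M_k$ as in Lemma~\ref{tame_facts}(ii). Choose a basis $y_1,\dots,y_{k-1}$ of $Y_{k-1}$ with $\det(M_{k-1}y_1,\dots,M_{k-1}y_{k-1})>0$, and set
$$
\lambda(y):=\det(M_ky_1,\dots,M_ky_{k-1},M_ky)\qquad\text{for }y\in\R^d.
$$
Then $\lambda$ vanishes on $Y_{k-1}$, so it descends to $Q$. Let $V$ be a totally positive lift of $Y$. The preimages of $y_1,\dots,y_{k-1}$ in $V_{k-1}$ form a basis whose minors all have the same sign, and by the defining property of $M_{k-1}$ this sign is positive. Appending any $v\in C(V_{k-1})$ gives a positive basis of an element of $\Gr^{>0}_{k,n}$. Therefore $\lambda(Zv)>0$.

(iii) By Corollary~\ref{flag_extension}(ii), the flags in $\Fl^{>0}_{S\cup\{k\};n}$ lying over $Y$ are precisely those obtained from a totally positive lift $V$ of $Y$ by adding $V_{k-1}+\R v$, for some $v\in C(V_{k-1})$. The image of this subspace is $Y_{k-1}+\R Zv$.
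\end{proof}

\begin{thm}\label{bundle}
Suppose that $\max(S)=k-1$ and $1\le k<d\le n$, and that $Z$ is $k$-tame. Then the forgetful map $\A^{>0}_{S\cup\{k\}}(Z)\to\A^{>0}_S(Z)$ is a smooth fiber bundle with fiber $\R^{d-k}$.
\end{thm}

\begin{proof}
The map is the restriction of the submersion $\Fl_{S\cup\{k\};d}\to\Fl_{S;d}$ to an open set. By Lemma~\ref{fiber}(ii), the cone $\Gamma(Y)$ contains neither $0$ nor a pair of opposite vectors. Hence by Lemma~\ref{fiber}(iii), the fiber over $Y$ is diffeomorphic to $\Gamma(Y)/\R_{>0}$. This is diffeomorphic to $\R^{d-k}$ by Lemmas~\ref{fiber}(i) and~\ref{increasing_cone}. Now apply Theorem~\ref{meigniez}.
\end{proof}

Starting from the point $\A^{>0}_\emptyset(Z)$ and applying Theorem~\ref{bundle} $k$ times, we obtain Theorem~\ref{intro_main}(i).

\begin{cor}\label{open_cell}
If $Z$ is $k$-tame, then $\A^{>0}_{[k]}(Z)$ is diffeomorphic to $\R^N$.
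\end{cor}

For positive $Z$, sign variation lets us identify the basis $b_1,\dots,b_p$. We use the theorem of Gantmakher and Krein (Theorem 1.1 of \cite{karp}) that $\var(v)\le s-1$ for every vector $v$ in an element of $\Gr^{\ge0}_{s,n}$. We also use that $\var(v)\ge d$ for all nonzero $v\in\ker(Z)$, which is Theorem~\ref{karp_criterion} with $k:=d$.

\begin{proof}[Proof of Theorem~\ref{intro_triangular}]
We first show that
\begin{align}\label{transverse}
\R^d=Y_s\oplus\spn(Z_j:j>n-d+s)\qquad\text{for all }Y\in\A^{>0}_{[k]}(Z),\ 0\le s\le k.
\end{align}
Write $Y_s=Z(V_s)$ with $V_s\in\Gr^{>0}_{s,n}$. Suppose that $Zv=Zw$, where $v\in V_s$ and $w$ is supported on the last $d-s$ coordinates. Then $v-w\in\ker(Z)$ and $\var(v-w)\le(s-1)+(d-s)<d$, so $v=w$. In particular $v$ vanishes on $[s]$, whence $v=0$ since $\Delta_{[s]}(V_s)\neq0$. This proves \eqref{transverse}, which gives the existence and uniqueness of $y_1,\dots,y_k$.

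Now fix $s\in[k]$ and $Y\in\A^{>0}_{[s-1]}(Z)$, and apply Lemma~\ref{fiber} with $s$ in place of $k$. By \eqref{transverse} for $s-1$, the basis $b_1,\dots,b_p$ is $\overline Z_n,\dots,\overline Z_{n-d+s}$. By \eqref{transverse} for $s$, the $b_p$-coordinate does not vanish on $\Gamma(Y)$. Since $\Gamma(Y)$ is increasing, this coordinate is positive there. Hence the possible rows $(t_{s,j})_j$ over $Y$ are the coordinates of the points of $\Gamma(Y)$ with $b_p$-coordinate $1$. It follows that we may increase any $t_{s,j}$ while fixing $t_{s,j'}$ for all $j'<j$. By Lemma~\ref{fiber}, the resulting flag extends to an element of $\A^{>0}_{[k]}(Z)$.

Let $D_r\subseteq\R^r$ be the projection of $\A^{>0}_{[k]}(Z)$ to the first $r$ coordinates. It is open, and we have just shown that it is closed under increasing $t_r$. We may therefore take $\varphi_r(t'):=\inf\{t:(t',t)\in D_r\}$ for $t'\in D_{r-1}$.
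\end{proof}

\begin{rmk}
Theorem~\ref{intro_triangular} gives an elementary proof that $\A^{>0}_{[k]}(Z)$ is homeomorphic to $\R^N$ for positive $Z$, which avoids Theorem~\ref{meigniez}. Use a partition of unity to choose a continuous function $\sigma>\varphi_r$ on $D_{r-1}$. Let $h:=1+1/\delta$, where $\delta$ is the distance to $\R^r\setminus D_r$ (and $h:=1$ if this set is empty). Then
$$
(t',t)\mapsto\Big(t',\int_{\sigma(t')}^{t}h(t',\tau)\,d\tau\Big)
$$
is a homeomorphism $D_r\to D_{r-1}\times\R$, because the integral diverges at both ends of each fiber.
\end{rmk}

\begin{eg}\label{polygon_verification}
We verify Example~\ref{polygon_example}. Fix a point $Y_1$ inside the polygon, and let $e_1,\dots,e_n$ be the unit vectors of $\R^n$. Every cone $C(V_1)$ is closed under adding positive multiples of $e_n$ and $-e_1$. Hence $\Gamma(Y_1)$ contains the open cone spanned by $\overline Z_n$ and $-\overline Z_1$, which gives all lines through $Y_1$ missing the edge from $Z_1$ to $Z_n$.

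Conversely, suppose that $V\in\Gr^{>0}_{2,n}$ and $v\in V$ satisfy $Zv=aZ_1+bZ_n$, with $a,b\ge0$. Since $\var(v)\le1$, the vector $v-ae_1-be_n\in\ker(Z)$ changes sign at most twice, so it is zero. Then $v$ is a nonnegative vector with $v_2=0$. It is a multiple of $(\Delta_{\{1,2\}}(V),0,-\Delta_{\{2,3\}}(V),\dots)$, so $v=0$. Thus $Z(V)$ misses the edge.
\end{eg}

\section{Passing to the closure}\label{sec_closed}

\noindent We now study $\A_S(Z)$ by realizing it as a superlevel set of a semialgebraic function. The construction of this function follows Lemma 3.1 and Section 5.2 of \cite{lam_ball}.

Let $T$ be the $n\times n$ matrix with $T_{i,i+1}=i$ and $T_{i+1,i}=n-i$ for $i\in[n-1]$, and all other entries zero. For $u>0$, set $g_u:=\exp((\log u)T)$, so that $g_ug_{u'}=g_{uu'}$. The matrix $T$ represents the operator $x\partial_y+y\partial_x$ on binary forms of degree $n-1$, so its eigenvalues are the distinct integers $n-1,n-3,\dots,1-n$. Hence the entries of $g_u$ are Laurent polynomials in $u$.

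On each exterior power of $\R^n$, the matrix $T$ acts by an irreducible matrix with nonnegative entries. Therefore all minors of $g_u$ are positive for $u>1$. By compactness, every flag in $\Fl^{\ge0}_{S;n}$ is part of a complete flag of totally nonnegative subspaces. So by the Cauchy--Binet identity,
\begin{align}\label{improving}
g_u(\Fl^{\ge0}_{S;n})\subseteq\Fl^{>0}_{S;n}\qquad\text{for all }u>1.
\end{align}

\begin{lem}\label{height}
Let $Z$ be $k$-tame and $S\subseteq[k]$. Take $0<a<1<b$ such that $Zg_u$ is $k$-tame for all $u\in[a,b]$. Then there is a continuous semialgebraic function $f:\Fl_{S;d}\to[a,b]$ such that
$$
\A_S(Zg_u)=\{f\ge u\}\quad\text{ and }\quad\A^{>0}_S(Zg_u)=\{f>u\}\qquad\text{for all }u\in(a,b).
$$
\end{lem}

\begin{proof}
Such $a$ and $b$ exist by Lemma~\ref{tame_facts}(i). By \eqref{improving}, we have $\A_S(Zg_{u'})\subseteq\A^{>0}_S(Zg_u)$ whenever $a\le u<u'\le b$. The set of pairs $(u,Y)$ with $u\in[a,b]$ and $Y\in\A_S(Zg_u)$ is compact and semialgebraic. Hence we may define the semialgebraic function
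$$
f(Y):=\max\big(\{a\}\cup\{u\in[a,b]:Y\in\A_S(Zg_u)\}\big).
$$
By the nesting above, $\{f\ge u\}=\A_S(Zg_u)$ for $u\in(a,b]$, and $\{f>u\}\subseteq\A^{>0}_S(Zg_u)$ for $u\in[a,b)$.

The last containment is an equality. Indeed, if $Y=Zg_u(V)$ with $V$ totally positive, then for $u'$ slightly larger than $u$ the flag $g_{u/u'}(V)$ is still totally positive, and $Y=Zg_{u'}(g_{u/u'}(V))$. Thus all the sets $\{f\ge u\}$ are closed and all the sets $\{f>u\}$ are open, so $f$ is continuous.
\end{proof}

We use the following result from semialgebraic geometry.

\begin{thm}[\cite{shiota,shiota_yokoi}]\label{triangulation}
Let $f$ be a continuous semialgebraic function on a compact smooth semialgebraic manifold $X$ without boundary. Then there are a finite simplicial complex $K$ and a semialgebraic homeomorphism $h:|K|\to X$, such that $f\circ h$ is affine on every simplex and $|K|$ is a PL manifold.
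\end{thm}

The existence of $K$ and $h$ with $f\circ h$ affine on simplices is the triangulation theorem for functions (Section II.3 of \cite{shiota}). The link of a point in a semialgebraic set is invariant up to semialgebraic homeomorphism \cite{coste_kurdyka}, so each vertex link of $K$ is semialgebraically homeomorphic to a sphere. It is then a PL sphere, by the theorem of Shiota and Yokoi \cite{shiota_yokoi} that semialgebraically homeomorphic compact polyhedra are PL homeomorphic.

\begin{lem}\label{levels}
In the setting of Lemma~\ref{height}, suppose that $S\neq\emptyset$. \\
(i) For all but finitely many $u\in(a,b)$, the space $\A_S(Zg_u)$ is a topological manifold with boundary, whose interior is $\A^{>0}_S(Zg_u)$. \\
(ii) For all $u<1$ sufficiently close to $1$, the space $\A_S(Z)$ is a deformation retract of $\A^{>0}_S(Zg_u)$.
\end{lem}

\begin{proof}
Use Theorem~\ref{triangulation} to identify $\Fl_{S;d}$ with $|K|$, so that $f$ is affine on simplices. Let $E$ be the finite set of values of $f$ at the vertices.

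(i) Let $u\in(a,b)\setminus E$ and $F:=f^{-1}(u)$. Take $\epsilon>0$ such that $[u-\epsilon,u+\epsilon]$ misses $E$. Cutting the simplices of $K$ along the levels $u-\epsilon$, $u$, $u+\epsilon$ makes $f^{-1}([u-\epsilon,u+\epsilon])$ into a complex of convex cells. It is combinatorially isomorphic, and hence PL homeomorphic, to $F\times([-\epsilon,0]\cup[0,\epsilon])$.

The link of a point of $F$ in $|K|$ is therefore the suspension of its link in $F$. The former is a PL sphere. So is the latter, being the link of a suspension point in the former. Thus $F$ is a manifold, and $\{f\ge u\}$ is a manifold with boundary $F$ and interior $\{f>u\}$.

(ii) Take $u\in(a,1)$ such that $[u,1)$ misses $E$. Subdivide $K$ along the level $1$, adding vertices only on that level. Every simplex now lies in $\{f\ge1\}$ or in $\{f\le1\}$. A simplex of the second kind is the join of a face $\sigma_+$ on which $f=1$ and a face $\sigma_-$ on which $f<u$, one of which may be empty. Each of its points with $f>u$ has positive total barycentric weight on $\sigma_+$. Moving such points along the join lines to $\sigma_+$ does not decrease $f$. This defines a deformation retraction of $\{f>u\}$ onto $\{f\ge1\}$.
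\end{proof}

\begin{thm}\label{generic_manifold}
Let $\emptyset\neq S\subseteq[k]$, where $k<d\le n$. For generic $k$-tame $Z$, the space $\A_S(Z)$ is a topological manifold with boundary, whose interior is $\A^{>0}_S(Z)$.
\end{thm}

\begin{proof}
The pairs $(\A_S(Z),\A^{>0}_S(Z))$ form a semialgebraic family. By Hardt's triviality theorem (Theorem 9.3.2 of \cite{bcr}), the $k$-tame maps can be partitioned into finitely many semialgebraic pieces, on each of which the homeomorphism type of the pair is constant. If $Z$ is an interior point of a piece, then this piece contains $Zg_u$ for all $u$ near $1$. By Lemma~\ref{levels}(i), the conclusion holds at some point of the piece, and hence on all of it. The pieces with empty interior have dimension less than $dn$, so their union lies in the zero set of a nonzero polynomial.
\end{proof}

To recognize a ball from its interior we use the following known fact (see Lemma 2.7 of \cite{lam_ball}). We recall the argument.

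\begin{lem}\label{recognition}
A compact topological manifold $B$ with boundary, whose interior is homeomorphic to $\R^N$, is homeomorphic to a closed ball.
\end{lem}

\begin{proof}
The end of the interior of $B$ has two bases of neighborhoods: deleted collars of $\partial B$, and exteriors of round balls in $\R^N$. Within each family, the inclusions are homotopy equivalences. Interleaving the two families shows that $\partial B$ is homotopy equivalent to $S^{N-1}$. It is then homeomorphic to $S^{N-1}$, by the topological Poincar\'e conjecture, which is known in all dimensions. Removing an open collar from $B$ gives a copy of $B$ in $\R^N$ bounded by a bicollared sphere. This is a closed ball by Brown's Schoenflies theorem \cite{brown}.
\end{proof}

We can now complete the proofs of Theorems~\ref{intro_main} and~\ref{intro_reduction}.

\begin{thm}\label{closed_ball}
Let $1\le k<d\le n$, and let $Z$ be $k$-tame. \\
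(i) $\A_{[k]}(Z)$ is contractible. It is the intersection of a sequence of closed $N$-balls in $\Fl_{[k];d}$, each contained in the interior of the one before. \\
(ii) For generic $Z$, $\A_{[k]}(Z)$ is a closed $N$-ball, whose interior is $\A^{>0}_{[k]}(Z)$.
\end{thm}

\begin{proof}
(i) By Lemma~\ref{levels}(ii), $\A_{[k]}(Z)$ is a deformation retract of $\A^{>0}_{[k]}(Zg_u)$ for some $u$. The latter space is diffeomorphic to $\R^N$ by Corollary~\ref{open_cell}, so $\A_{[k]}(Z)$ is contractible. By Lemma~\ref{levels}(i), Corollary~\ref{open_cell}, and Lemma~\ref{recognition}, the set $\{f\ge u\}$ is a closed ball with interior $\{f>u\}$ for all but finitely many $u\in(a,b)$. Let $u$ increase to $1$ through such values.

(ii) Combine Theorem~\ref{generic_manifold}, Corollary~\ref{open_cell}, and Lemma~\ref{recognition}.
\end{proof}

\begin{thm}\label{reduction}
Let $1\le j\le k<d\le n$, and let $Z$ be $k$-tame. \\
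(i) The forgetful map $\A_{[j,k]}(Z)\to\A_{\{j\}}(Z)$ is a homotopy equivalence. \\
(ii) For generic $Z$, if $\A_{\{j\}}(Z)$ is a closed ball, then so is $\A_{[j,k]}(Z)$.
\end{thm}

\begin{proof}
(i) For $u<1$ close to $1$, we have a commutative square
$$
\begin{array}{ccc}
\A_{[j,k]}(Z) & \hookrightarrow & \A^{>0}_{[j,k]}(Zg_u)\\[2pt]
\downarrow & & \downarrow\\[2pt]
\A_{\{j\}}(Z) & \hookrightarrow & \A^{>0}_{\{j\}}(Zg_u).
\end{array}
$$
The horizontal maps are homotopy equivalences by Lemma~\ref{levels}(ii). The right map is a composition of $k-j$ bundles with Euclidean fibers by Theorem~\ref{bundle}, so it is a homotopy equivalence. Hence so is the left map.

(ii) Suppose that the conclusion of Theorem~\ref{generic_manifold} holds for both $S=\{j\}$ and $S=[j,k]$. If $\A_{\{j\}}(Z)$ is a closed ball, then its interior $\A^{>0}_{\{j\}}(Z)$ is homeomorphic to a Euclidean space. The bundles of Theorem~\ref{bundle} are then all trivial, so $\A^{>0}_{[j,k]}(Z)$ is homeomorphic to a Euclidean space as well. Now apply Lemma~\ref{recognition}.
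\end{proof}

\begin{rmk}
Suppose that $Z$ is not $k$-tame, but satisfies the weaker sign variation condition of Theorem~\ref{karp_criterion}. This condition is also open (by compactness of $\Gr^{\ge0}_{k,n}$) and semialgebraic, and it guarantees that $0\notin\Gamma(Y)$. The only further use we made of tameness was in Lemma~\ref{fiber}(ii), to identify rays in $\Gamma(Y)$ with points of $\mathbb{P}(Q)$. This step is unnecessary if we orient each $V_s$ by a positive basis, and take images in the manifold of oriented flags in $\R^d$. With this convention, the same proofs give Theorems~\ref{intro_main}, \ref{intro_reduction}, and~\ref{intro_manifold} for every $Z$ which induces a map on $\Gr^{\ge0}_{k,n}$.
\end{rmk}

\end{document}
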